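\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathcal{R}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title[A short proof of the extended inequality]
{A short proof of the extended Fatou-Shishikura inequality for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Childers, Levin, Oversteegen and Schleicher extended the
Fatou-Shishikura inequality for polynomials so that it also counts wandering
branch continua and repelling cycles without periodic rays. We give a short
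proof of their theorem. The rays to a wandering continuum cut the plane into
sectors, which we weigh by a balanced measure. One count of light sectors
produces the required critical points, whether or not the Julia set is
connected. Backward iteration of one curve then separates these points from
all cycles.
\end{abstract}

\maketitle

\section{Introduction}

Each attracting or indifferent cycle of a polynomial needs a critical point of
its own, so that in degree $d$ there are at most $d-1$ such cycles. Blokh,
Childers, Levin, Oversteegen and Schleicher \cite{bclos} proved that wandering
branch continua, and repelling cycles at which no periodic ray lands, draw on
the same supply of critical points. Their proof is long, and it rests on
Childers' theorem on wandering polygons \cite{chi} and on the fixed point theory
of plane continua \cite{bfmot}. We give a direct proof, which is simpler in the
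following respects.

\begin{itemize}
\item We work in the plane only, with sectors and their masses. No laminations,
prime ends or hedgehogs appear.
\item Recurrence of the critical points comes out of the argument that counts
them. Childers' theorem is not used.
\item One elementary lemma separates these critical points from all cycles. It
replaces the theory of fibers and the fixed point theorem.
\item Periodic and wandering components of the Julia set differ only in the
choice of the measure. We never compare external rays with polynomial-like
rays.
\end{itemize}

Throughout, $P$ is a polynomial of degree $d\ge 2$, with Julia set $J_P$ and
filled-in Julia set $K_P$. External rays may be non-smooth (see
Subsection~\ref{rays}). The union of two (pre)periodic rays and their common
landing point is a \emph{rational ray pair}. Two points are \emph{weakly
separated} if they lie in different components of the complement of such a
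pair. A critical point $c\in K_P$ is \emph{weakly recurrent} if its orbit
contains no repelling or parabolic periodic point and, given finitely many
rational ray pairs, there is $n\ge 1$ such that none of them separates $c$ from
$P^n(c)$.

Continua may be points. A \emph{ray to} a continuum $Q\subset J_P$ is a ray
whose limit set lies in $Q$. If the sets $P^n(Q)$, $n\ge 0$, are pairwise
disjoint, then $Q$ is \emph{wandering}. In that case the number of rays to
$P^n(Q)$ is the same for all large $n$ (Lemma~\ref{clean}). This number,
$\eval(Q)$, will turn out to be finite. If $\eval(Q)\ge 3$, then $Q$ is an
\emph{eventual branch continuum}. Continua $Q_1,\dots,Q_m$ form a
\emph{wandering collection} if the sets $P^n(Q_i)$ are disjoint for different
pairs $(i,n)$.

\begin{thm}\label{assoc}
The following hold for every polynomial $P$.
\begin{enumerate}
\item One can assign to the non-repelling cycles weakly recurrent critical
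points with pairwise disjoint orbits. The points assigned to irrationally
indifferent cycles are recurrent.
\item One can assign to the repelling cycles at which no periodic ray lands
escaping critical points with pairwise disjoint orbits. For each point of an
assigned orbit, some point of the cycle is not weakly separated from it.
\item If $Q_1,\dots,Q_m$, $m\ge 1$, is a wandering collection of eventual
branch continua, then there are
\[
1+\sum_{i=1}^m(\eval(Q_i)-2)
\]
critical points with pairwise disjoint orbits, each weakly separated from every
periodic point. Each of them is weakly recurrent or escaping. All are weakly
recurrent if every $Q_i$ lies in a (pre)periodic component of $J_P$, in
particular if $J_P$ is connected.
\end{enumerate}
\end{thm}

To state the inequality we use the notation of \cite{bclos}.

\smallskip
\begin{tabular}{lp{0.76\textwidth}}
$N_{FC}$ & the number of cycles of bounded Fatou domains plus the number of
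Cremer cycles;\\
$N_{irr}$ & the number of repelling cycles at which no periodic ray lands;\\
$N_{co}$ & the number of cycles of components of $J_P$ containing an eventual
branch continuum;\\
$C_{wr}$, $C'_{wr}$ & the sets of weakly recurrent critical points in periodic,
respectively wandering, components of $K_P$;\\
$C_{esc}$ & the set of escaping critical points;\\
$\chi(l)$ & $1$ for $l>0$, and $0$ for $l=0$.
\end{tabular}
\smallskip

\begin{thm}[The Extended Fatou-Shishikura Inequality]\label{ineq}
Let $Q_1,\dots,Q_m$ and $Q'_1,\dots,Q'_{m'}$ be wandering collections of
eventual branch continua, possibly empty. Suppose that each $Q_i$ lies in a
(pre)periodic component of $J_P$ and that each $Q'_j$ is a component of $J_P$.
Then
\begin{gather}
N_{FC}+N_{co}+\sum_{i=1}^m(\eval(Q_i)-2)\le |C_{wr}|,\label{first}\\
N_{irr}+\chi(m')+\sum_{j=1}^{m'}(\eval(Q'_j)-2)\le
\chi(m')|C'_{wr}|+|C_{esc}|.\label{second}
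\end{gather}
Consequently, the sum of the two left-hand sides is at most
\[
|C_{wr}|+\chi(m')|C'_{wr}|+|C_{esc}|\le d-1 .
\]
\end{thm}

Some remarks on these statements and on earlier work are in order.

\begin{enumerate}
\item Theorems~\ref{assoc} and~\ref{ineq} are Theorems~1.1 and~1.2 of
\cite{bclos}, with two changes of wording. The definition of weak recurrence in
the arXiv version allows $n=0$; we prove the intended statement, with $n\ge1$.
Also, part~(3) is stated there without mention of escaping points. They have to
be allowed when some $Q_i$ lies in a wandering component, as they are in
\cite[Theorem~7.2(b2)]{bclos} and in \eqref{second}; see Remark~\ref{example}.

\item The bound on non-repelling cycles goes back to Fatou, Douady and Hubbard
\cite{dh}, and Shishikura \cite{shi}. Kiwi \cite{ki00} used the separation
theorem of Goldberg and Milnor \cite{gm} to give each cycle its own critical
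point, and in \cite{bclos} this is combined with Ma\~n\'e's theorem. The
relation between cycles without periodic rays and escaping critical points is
due to Levin and Przytycki \cite{lp}. Section~\ref{cycles} follows these ideas,
and only shortens the way they are carried out.

\item Thurston \cite{thu} excluded wandering triangles in degree two; in degree
three they exist \cite{bo}. Kiwi \cite{ki02} bounded the valence, and Blokh and
Levin \cite{bl} proved the inequality for collections. Recurrence was studied in
\cite{bl2,blo} and established in general by Childers \cite{chi}.

\item The closest precedent for our count is the argument of Kiwi \cite{ki02},
extended to collections by Zeng \cite[Section~2]{zeng}. It selects the first
moment at which a given number of sectors are narrower than $\e$, and it
yields critical values but not their recurrence. We add a record of the
critical point at which each sector became narrow, and we count only the
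sectors whose record is maximal in a suitable sense. Lemma~\ref{succ} adapts the
sector lemma of \cite{gm}, and Lemma~\ref{nest}(3) is a form of Thurston's area
argument.
\end{enumerate}

The idea can be seen for a single wandering point with three rays. Of its three
sectors, at least one is very light at all late times. Light sectors grow under
iteration, so new ones must keep appearing, and a new one always surrounds a
critical value. When a very light sector appears around a critical value $w$,
the same point has a second light sector, which is older and contains a
postcritical point. Hence some critical orbit passes close to $w$. As there are
finitely many critical points, following this relation backwards leads to
recurrent ones. The first-moment argument then shows that there are at least
two of them.

\section{Preliminaries}

This section lists the results that we quote. Beyond them we use only classical
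facts \cite{mil} and Sullivan's theorem that Fatou domains are (pre)periodic
\cite{sul}.

\subsection{External rays}\label{rays}
We may assume that $P$ is monic. Let $G$ be its Green's function, call $G(z)$
the \emph{level} of $z$, and put $\si(t)=dt$ on $\mathbb R/\mathbb Z$. For all
but countably many $t$, the gradient line of $G$ that comes from infinity with
argument $t$ meets no critical point of $G$. It is the \emph{smooth} ray $R_t$.
For any $t$, the rays $R_t^\pm$ are the limits of smooth rays $R_s$ as
$s\to t\pm0$. For the following facts see \cite[Section~2]{pz}; the last
statement is in \cite[Theorem~1]{lp}.

\begin{enumerate}
\item[(R1)] A ray meets each positive level once, and
$P(R_t^\pm)=R^\pm_{\si(t)}$. The ray $R_t^\pm$ is smooth if and only if
$R_t^+=R_t^-$, if and only if neither it nor any of its images contains a
critical point of $P$. A smooth ray meets no other ray.
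\item[(R2)] A ray is determined by its sign and any of its subarcs, so finitely
many rays pass through a given point. Two rays that meet, and then part as the
level decreases, accumulate on different components of $K_P$.
\item[(R3)] A periodic ray lands at a repelling or parabolic periodic point.
The arguments of the rays landing at a repelling periodic point form a
non-empty compact set.
\end{enumerate}

By (R2), a rational ray pair is a simple curve with both ends at infinity,
possibly with an attached arc shared by the two rays. So it separates two
points exactly when a generic path between them crosses the two rays an odd
number of times in total.

\begin{lem}\label{pull}
If $P(x)$ and $P(y)$ are weakly separated, then so are $x$ and $y$.
\end{lem}

\begin{proof}
Let $R,R'$ be the rays of a separating pair. Each has $d$ preimage rays of its
own sign, and by (R2) no two of these $d$ rays share an arc. Thus equally many
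preimages of $R$ and of $R'$ land at each preimage of the landing point, and we
can group the $2d$ rays into $d$ rational ray pairs. A generic path from $x$ to
$y$ crosses these rays as often as its image crosses $R$ and $R'$. Hence it
crosses one of the pairs an odd number of times.
\end{proof}

\subsection{Periodic components and balanced measures}\label{settings}
Let $E$ be a component of $K_P$ of period $p$. For small $\eta>0$, let $U$ and
$U'$ be the components of $\{G<\eta\}$ and $\{G<\eta/d^p\}$ containing $E$. They
are Jordan domains, and $P^p:U'\to U$ is a proper map with all critical points
in $E$. If its degree $k$ is $1$, then $E$ is a repelling periodic point.
Otherwise the Straightening Theorem \cite{dh} conjugates it, near $E$, to a
polynomial of degree $k$ with connected Julia set.

We treat two settings at once.
\begin{enumerate}
\item[(A)] $p=1$, $f=P$, $k=d$, $U'=U=Y=\C$ and $J_f=J_P$.
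\item[(B)] $f=P^p$ with $U',U$ and $k\ge2$ as above, $Y=E$ and
$J_f=\partial E$.
\end{enumerate}
Critical points of $f$ and preimages under $f$ are always taken in $U'$. In both
settings $Y$ is connected, is invariant, and contains the critical points of
$f$. By Brolin's theorem \cite{bro}, applied to $P$ or to the straightening,
there is a probability measure $\mu$ with support $J_f$ such that
\begin{equation}\label{bal}
k\,\mu(B)=\int |B\cap f^{-1}(y)|\,d\mu(y)
\end{equation}
for all Borel sets $B\subset U'$. We call $\mu(B)$ the \emph{mass} of $B$.

\subsection{Irrationally indifferent cycles}
The next two results are needed only in Section~\ref{cycles}. The first is
\cite[Theorem~3.3]{gm}, applied to an iterate. The second is Ma\~n\'e's theorem
\cite{man} for a single chain of pullbacks. In this form it is
\cite[Theorem~3.5]{bm} combined with the Shrinking Lemma \cite{lm}.

\begin{thm}\label{GM}
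For a polynomial with connected Julia set, any two distinct irrationally
indifferent periodic points are weakly separated.
\end{thm}

\begin{thm}\label{mane}
Let $g$ be a polynomial, and let $x\in J_g$ not be a parabolic periodic point.
Let $D_0$ be a sufficiently small round disk centered at $x$, and let $D'_0$ be
the concentric disk of half the radius. For $n\ge1$, let $D_n$ be a component of
$g^{-1}(D_{n-1})$ and let $D'_n\subset D_n$ be a component of $g^{-n}(D'_0)$. If
no $D_n$ contains a recurrent critical point, then
$\operatorname{diam}D'_n\to0$.
\end{thm}

\section{The tools, or sectors and their masses}\label{tools}

In Subsection~\ref{cuts} we turn wandering continua into disjoint cuts of the
plane. In Subsection~\ref{dyn} we describe how their sectors move. In
Subsection~\ref{tips} we study the points to which sectors shrink.

\subsection{Wandering continua and cuts}\label{cuts}

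\begin{lem}\label{clean}
Let $Q\subset J_P$ be a wandering continuum and let $p\ge1$. For all large $n$,
the set $P^n(Q)$ does not separate the plane, the rays to it are smooth, and
neither it nor these rays contain a critical value of $P^p$. Moreover, $P$ maps
these rays bijectively to the rays to $P^{n+1}(Q)$.
\end{lem}

\begin{proof}
A bounded component of $\C\sm P^n(Q)$ would be a Fatou domain with boundary in
$P^n(Q)$. It would be (pre)periodic, so $Q$ would not wander. The critical
points and critical values of $P^p$ form a finite set, which is met by finitely
many rays. So for all large $n$ this set is avoided by $P^n(Q)$ and by the rays
to it. By (R1) these rays are smooth. Finally, $P^{n+1}(Q)$ has a simply
connected neighborhood without critical values of $P$. The branch of $P^{-1}$ on
it that takes $P^{n+1}(Q)$ to $P^n(Q)$ gives the bijection.
\end{proof}

Until Subsection~\ref{wanthm} we fix setting (A) or (B), and a wandering
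collection $Q_1,\dots,Q_m\subset J_f$ of eventual branch continua, with
$m\ge1$. Passing to images, we assume that Lemma~\ref{clean} holds for all
$n\ge0$. Fix integers $v_i$ with $3\le v_i\le\eval(Q_i)$, and let $X_i$ be the
union of $Q_i$ and $v_i$ of the rays to it.

\begin{dfn}
The sets $f^n(X_i)$, $n\ge0$, are the \emph{cuts} of the $i$-th orbit. The
components of the complement of a cut are its \emph{sectors}. A sector is
\emph{small} if its mass is less than $1/2$.
\end{dfn}

The cuts are closed, connected and pairwise disjoint, and each meets $J_f$.
They are disjoint from all (pre)periodic points and rays. By \eqref{bal} the
mass of $f^n(Q_i)$ does not decrease with $n$. Since these sets are disjoint,
all cuts have mass zero.

Let $X$ be a cut with continuum $Q$ and $v$ rays. The rays cross each level
once, so $U\sm Q$ is homeomorphic to a punctured disk in which they are radii.
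The same holds for $U'\sm Q$ and $\C\sm Q$. Hence $X$ has $v$ sectors. Each of
them has connected complement, determines an arc of arguments at infinity, and
meets $U$ and $U'$ in simply connected domains. Also, $X\cap U$ has arbitrarily
thin simply connected neighborhoods in $U$ that meet each sector in a connected
set.

\begin{lem}\label{nest}
The following hold.
\begin{enumerate}
\item A sector that contains a cut contains all but one of the sectors of this
cut.
\item Let two different sectors meet. Then either they cover the plane and each
contains the cut of the other, or one contains the other together with its cut.
In particular, two small sectors are nested or disjoint.
\item For each $\delta>0$, only finitely many cuts have three sectors of mass at
least $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\ne X'$ be cuts. Let $S$ be the sector of $X$ containing $X'$, and let
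$S'$ be the sector of $X'$ containing $X$. The connected set $\C\sm S$ misses
$X'$, so it lies in $S'$. Thus $S\cup S'=\C$, all other sectors of $X'$ lie in
$S$, and all other sectors of $X$ lie in $S'$. This gives (1) and (2).

It also shows that three points in different sectors of $X$ cannot lie in
different sectors of $X'$. So if we choose three different sectors
$S_1,S_2,S_3$ of each cut, the sets $S_1\times S_2\times S_3$ are pairwise
disjoint. Their $\mu\times\mu\times\mu$-measures add up to at most $1$, which
gives (3).
\end{proof}

\subsection{Dynamics of sectors}\label{dyn}

\begin{lem}\label{succ}
For each cut $X$ there is a bijection $S\mapsto S^+$ from the sectors of $X$ to
the sectors of $f(X)$ such that
\[
k\,\mu(S)=r+\mu(S^+),
\]
where $r=r(S)\ge0$ is an integer, and the following hold.
\begin{enumerate}
\item If $r=0$, in particular if $\mu(S)<1/k$, then $f$ maps $S\cap U'$
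bijectively onto $S^+\cap U$.
\item If $r>0$, then some component $V$ of $f^{-1}(S^+)$ contains a critical
point and has a boundary point in $X\cap U'$.
\item Every sector has positive mass.
\end{enumerate}
\end{lem}

\begin{proof}
Take a simply connected neighborhood $W\subset U$ of $f(X)\cap U$ that contains
no critical value and meets each sector of $f(X)$ in a connected set. Then
$f^{-1}(W)$ consists of $k$ disjoint univalent copies of $W$. One of them,
$W_0$, contains $X\cap U'$. Define $S^+$ by $f(S\cap W_0)=S^+\cap W$. Each of
the other copies lies in one sector of $X$; let $r$ be the number of those in
$S$.

The number of preimages in $S$ of a point $y$, counted with multiplicity, is
locally constant on $U\sm f(X)$. Evaluating it in $W$, we find that it is $r+1$
for $y\in S^+$ and $r$ otherwise. This proves (1) and, by \eqref{bal}, the
formula.

For (2), let $V$ be the component of $f^{-1}(S^+)$ containing $S\cap W_0$.
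Suppose that $V$ has no critical point. Then $f$ is injective on $V$, because
$S^+\cap U$ is simply connected. So $V$ meets no copy of $W$ other than $W_0$,
and its boundary in $U'$ lies in $X$. Thus $V=S\cap U'$ and $r=0$.

For (3), suppose that $\mu(S)=0$. By the formula, all of $S,S^+,S^{++},\dots$
have mass zero. They miss $J_f$, so they contain no cut, and by
Lemma~\ref{nest}(2) they are pairwise disjoint. Hence the lengths of their arcs
tend to zero. But the endpoints of these arcs are the distinct points
$\si^{pn}(s)$ and $\si^{pn}(t)$, where $s,t$ are the endpoints for $S$. This is
impossible, since $\si^p$ multiplies small distances by $d^p$.
\end{proof}

We call $S^+$ the \emph{successor} of $S$. If $r(S)>0$, we choose a critical
point $c\in V$ and say that $S^+$ is \emph{born at} $c$. Then $f(c)\in S^+$.

Let $\e_0<1/2$ be less than the masses of all sectors of $X_1,\dots,X_m$. Follow
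a sector $S$ of mass less than $\e_0$ back along its orbit. The mass is divided
by $k$ at each step until we reach a sector born at some critical point $c$.
By the choice of $\e_0$, this does happen.

\begin{dfn}
The point $c$ is the \emph{origin} of $S$, and the number $j\ge0$ of steps is
its \emph{age}. Let $C_i$ be the set of critical points at which sectors of the
$i$-th orbit with arbitrarily small masses are born.
\end{dfn}

By Lemma~\ref{succ}(1),
\begin{equation}\label{carry}
\text{a sector with origin $c$ and age $j$ contains } f^{j+1}(c).
\end{equation}
By Lemma~\ref{nest}(3), every orbit has sectors of arbitrarily small mass, so
$C_i$ is not empty. We decrease $\e_0$ so that every sector of the $i$-th orbit
of mass less than $\e_0$ has its origin in $C_i$.

\subsection{Tips}\label{tips}
For $x,y\in\C$, let $\rho(x,y)$ be the infimum of the masses of small sectors
containing both points, or $1/2$ if there are no such sectors. By
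Lemmas~\ref{nest}(2) and~\ref{succ}(1),
\begin{gather*}
\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\},\\
\rho(f(x),f(y))\le k\,\rho(x,y)\quad\text{for }x,y\in Y .
\end{gather*}
Write $x\sim y$, and call $x$ and $y$ \emph{equivalent}, if $\rho(x,y)=0$. A
point $y\in Y$ is a \emph{tip} if $y\sim y$. Thus $\rho$ is a pseudometric on
the set of tips, and $f$ maps this space continuously to itself. A small sector
$S$ that contains a tip $y$ contains every $z$ with $\rho(y,z)<\mu(S)$.

If $c\in C_i$, then $f(c)$ is a tip. Let $\Omega(c)$ be the $\rho$-closure of
$\{f^n(c):n\ge1\}$ in the space of tips. It is forward invariant.

\begin{lem}\label{comp}
Let $y$ be a tip, and let $S\ni y$ be a sector of the $i$-th orbit of
sufficiently small mass. Then the cut of $S$ has one sector of mass greater than
$1/2$. Call its $v_i-2$ remaining sectors, other than $S$, the
\emph{companions} of $S$. As $\mu(S)\to0$, the following hold.
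\begin{enumerate}
\item The cut, $S$ and the companions eventually lie in any given small sector
containing $y$. In particular, the masses of the companions tend to zero.
\item The ages of the companions tend to infinity.
\item Eventually, $y\in\Omega(c')$ for the origin $c'$ of every companion.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tS\ni y$ be a small sector; its mass $\delta$ can be taken arbitrarily
small. If $\mu(S)<\delta$, then by Lemma~\ref{nest} the sector $\tS$ contains
$S$, its cut, and all sectors of this cut but one. This proves the first
assertion and (1). A companion with origin $c'$ and age $j$ contains
$z=f^{j+1}(c')$. Since $z\in\tS\sm S$, we have $0<\rho(z,y)\le\delta$. For small
$\delta$ this excludes any given pair $(c',j)$, and any $c'$ with
$y\notin\Omega(c')$. There are finitely many critical points, so (2) and (3)
follow.
\end{proof}

\section{Wandering continua and recurrent critical points}\label{wander}

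In Subsection~\ref{count} we find the critical points that a wandering
collection requires. In Subsection~\ref{sep} we surround tips by rational ray
pairs. Subsection~\ref{wanthm} restates the outcome in terms of $P$.

\subsection{The count}\label{count}
For each $i$, choose a set $\Omega_i$ that is maximal under inclusion among the
sets $\Omega(c)$, $c\in C_i$. Put
\[
M_i=\{c\in C_i:\Omega(c)=\Omega_i\}.
\]

\begin{lem}\label{rec}
Let $c\in M_i$ and $w=f(c)$.
\begin{enumerate}
\item The points $w,f(w),f^2(w),\dots$ are pairwise inequivalent, and the
forward orbit of each of them is dense in $\Omega_i$.
\item For every small sector $\tS\ni w$, the component of $f^{-1}(\tS)$ that
contains $c$ also contains $f^n(c)$ for some $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\tS$. Take a sector $S$ of the $i$-th orbit, born at $c$ and of very small
mass. Let $f(X)$ be its cut, and let $S'$ be a companion of $S$, with origin
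$c'$ and age $j$. By Lemma~\ref{comp} we have $S\cup S'\cup f(X)\subset\tS$,
$j\ge1$ and $w\in\Omega(c')$. Hence $\Omega(c)\subset\Omega(c')$, and by
maximality $\Omega(c')=\Omega(c)$.

The sector $S'$ is the successor of a small sector $S''$ of $X$, and $S''$
contains the point $f^j(c')$ of $\Omega(c)$. So $S''$ contains $f^n(c)$ for some
$n\ge1$. Let $V\ni c$ be the component from Lemma~\ref{succ}(2) for the birth of
$S$. The set
\[
V\cup(X\cap U')\cup(S''\cap U')
\]
is connected, is mapped into $\tS$, and contains $c$ and $f^n(c)$. This proves
(2).

Moreover, $f^n(w)\in S'\subset\tS\sm S$, so $0<\rho(f^n(w),w)\le\mu(\tS)$. As
$\tS$ is arbitrary, the orbit of $w$ contains infinitely many inequivalent
points accumulating at $w$. Since $f$ respects equivalence and is continuous,
(1) follows.
\end{proof}

\begin{thm}\label{number}
The set $M=M_1\cup\dots\cup M_m$ contains $1+\sum_{i=1}^m(v_i-2)$ points with
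pairwise disjoint $f$-orbits.
\end{thm}

\begin{proof}
For $c\in M$ choose integers $a(c)\ge0$ so that the tips $y(c)=f^{a(c)+1}(c)$
satisfy $y(c)=y(c')$ whenever the orbits of $c$ and $c'$ meet. It suffices to
find $1+\sum(v_i-2)$ pairwise disjoint sectors, each containing one of these
tips.

Call a sector of the $i$-th orbit \emph{marked} if its mass is less than $\e_0$,
its origin $c$ lies in $M_i$, and its age is at least $a(c)$. Call it
\emph{fresh} if, in addition, its age equals $a(c)$. By \eqref{carry}, a fresh
sector contains $y(c)$. Every orbit has fresh sectors of arbitrarily small mass.

\emph{First we show that if a fresh sector has sufficiently small mass, then its
companions are marked and not fresh.} Let $c\in M_i$ be its origin, and let $c'$
be the origin of a companion. By Lemma~\ref{comp}(3), $y(c)\in\Omega(c')$. By
Lemma~\ref{rec}(1), $\Omega_i\subset\Omega(c')$. So $c'\in M_i$ by maximality.
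By Lemma~\ref{comp}(2), the age of the companion exceeds $a(c')$.

Fix a fresh sector $S_0$ whose mass $\e$ is so small that this applies to all
fresh sectors of mass at most $\e$. Let $\nu_i(n)$ be the number of marked
sectors of $f^n(X_i)$ of mass \emph{less} than $\e$.

\emph{Next we follow $\nu_i$ as it grows.} We have $\nu_i(0)=0$. A marked sector
that is not fresh is the successor of a lighter marked sector. Also, a cut has
at most one fresh sector of mass less than $\e$. Hence $\nu_i$ increases by at
most one in each step, and only when such a fresh sector appears. By
Lemma~\ref{comp}(1), $\nu_i$ attains the value $v_i-1$ at the cut of any
sufficiently light fresh sector. So for each $l=1,\dots,v_i-2$ there is a moment
at which $\nu_i$ increases from $l-1$ to $l$. Let $S_{i,l}$ be the fresh sector
of mass less than $\e$ that appears at this moment.

\emph{Finally we show that the sectors $S_0$ and $S_{i,l}$ are pairwise
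disjoint.} They are distinct and small. Otherwise, therefore, one of them would
be properly contained in another. The lighter one would be some $S_{i,l}$, and
its cut would lie in a sector of mass at most $\e$. This cut has $v_i-1$ marked
sectors, and only $l\le v_i-2$ of them have mass less than $\e$. Counting also
its sector of mass greater than $1/2$, it has two sectors of mass at least $\e$.
A sector containing the cut contains one of these two, and a further sector of
positive mass. So its mass exceeds $\e$, a contradiction.
\end{proof}

\begin{rem}
The proof applies to any non-empty set of indices $i$. Applying it separately to
each group of indices with the same $\Omega_i$, one gains one extra critical
point for each group. This corresponds to the term that counts limit sets in
\cite{chi} and in \cite[Theorem~5.5]{bclos}.
\end{rem}

\subsection{Rational ray pairs around tips}\label{sep}
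If a map of an interval pushes the two endpoints apart, it has a fixed point
between them. The next lemma is the analogue for cuts.

\begin{lem}\label{closing}
Let $S,S'$ be disjoint sectors of different cuts $X,X'$. Suppose that
$F(X)\subset S$ and $F(X')\subset S'$ for an iterate $F$ of $f$. Then some
rational ray pair separates $S$ from $S'$.
\end{lem}

\begin{proof}
Here we regard $F$ as a polynomial of degree $e$ on the whole plane. By a
\emph{line} we mean a simple curve whose ends go to infinity along two rays and
which avoids the countably many postcritical points of $F$. The preimage of a
line $\ga$ is a disjoint union of lines. If $\ga$ separates the images of two
connected sets, then one of these lines separates the sets themselves.

\emph{First we construct a monotone sequence of lines.} Choose a line
$\ga_0\subset S$ that separates $F(X)$ from $X$, and hence from $F(X')$. Then
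some line $\ga_1\subset F^{-1}(\ga_0)$ separates $X$ from $X'$. Complements of
sectors are connected, so $\ga_1$ lies neither in $S$ nor in $S'$. Thus it
separates $S\supset\ga_0$ from $S'$. Suppose now that $\ga_j$ separates
$\ga_{j-1}=F(\ga_j)$ from $S'\supset F(X')$. Then some line
$\ga_{j+1}\subset F^{-1}(\ga_j)$ separates $\ga_j$ from $X'$, and hence from
$S'$.

For $j\ge1$, let $(s_j,t_j)$ be the arc of arguments on the side of $\ga_j$ that
contains $S'$. These arcs are nested, so $s_j\nearrow a$ and $t_j\searrow b$.
The arc $[a,b]$ contains the arc of $S'$ and misses that of $S$. The map
$t\mapsto et$ preserves orientation and takes $\{s_{j+1},t_{j+1}\}$ to
$\{s_j,t_j\}$. So for large $j$ it takes $s_{j+1}$ to $s_j$ and $t_{j+1}$ to
$t_j$, and it fixes $a$ and $b$.

\emph{Now we show that $R_a^-$ and $R_b^+$ land together.} Let $\Sigma_j$ be the
closed strip between $\ga_j$ and $\ga_{j+1}$. For large $j_0$, the simply
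connected set $\Sigma=\bigcup_{j\ge j_0}\Sigma_j$ contains no critical value of
$F$. Let $\ph$ be the branch of $F^{-1}$ on $\Sigma$ that takes $\ga_{j_0}$ to
$\ga_{j_0+1}$. Near infinity, $\ph$ acts on the arguments in $[s_{j_0},a)$ by
$s\mapsto a-(a-s)/e$, and similarly near $b$. Hence $\ph(\ga_j)=\ga_{j+1}$ and
$\ph(\Sigma_j)=\Sigma_{j+1}$ for all $j\ge j_0$.

Fix a level $h$ that contains no postcritical point, so high that above it all
rays are smooth curves and all $\ga_j$ follow rays. Let $u,u'$ be the points of
level $h$ with arguments $a,b$. They lie on the boundary of $\Sigma$, and have
disk neighborhoods that contain no postcritical points and meet $\Sigma$ in
connected sets. Join $u$ to $u'$ by an arc through the interior of $\Sigma$.
All iterates $\ph^n$ continue analytically to one bounded connected
neighborhood of this arc, and they are uniformly bounded there. The images of a
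small disk inside some $\Sigma_j$ are pairwise disjoint, so every limit of this
normal family is constant. Therefore $|\ph^n(u)-\ph^n(u')|\to0$.

For $s$ slightly less than $a$, the map $\ph^n$ takes the point of level $h$
with argument $s$ to the point of level $h/e^n$ on the ray of argument
$a-(a-s)/e^n$. Letting $s\nearrow a$, we see that $\ph^n(u)$ is the point of
level $h/e^n$ on $R_a^-$. Likewise $\ph^n(u')$ is the point of that level on
$R_b^+$. By (R3) both rays land, so they land at the same point.

The resulting rational ray pair misses $X$ and $X'$, and $a,b$ separate the arc
of $S$ from the arc of $S'$. So it separates $S$ from $S'$.
\end{proof}

\begin{lem}\label{narrow}
Let $y$ be a tip such that $f^q(y)\not\sim y$ for all $q\ge1$. Then $y$ is
weakly separated from every point $z\in\C$ with $z\not\sim y$.
\end{lem}

\begin{proof}
Choose small sectors $S_1\supsetneq S_2\supsetneq\cdots$ containing $y$, with
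$z\notin S_1$ and $\mu(S_l)\to0$. We may assume that their cuts are
$Z_l=f^{n_l}(X_i)$ with the same $i$ and with $n_1<n_2<\cdots$. Put $q=n_2-n_1$.

Take $l$ large, and let $S'$ be the $q$-th successor of $S_l$. It has mass
$k^q\mu(S_l)$ and contains $f^q(S_l\cap Y)$. Hence it contains $f^q(y)$ and the
cut $f^q(Z_{l+1})$. Since $\rho(y,f^q(y))>0$, the sectors $S_l$ and $S'$ are
disjoint. The iterate $f^{n_{l+1}-n_l}$ takes $Z_l$ to $Z_{l+1}\subset S_l$, and
it takes $f^q(Z_l)$ to $f^q(Z_{l+1})\subset S'$. By Lemma~\ref{closing}, some
rational ray pair separates $y$ from $f^q(y)$.

Pick $x\in Z_1$. The point $f^q(x)\in Z_2$ does not lie on this pair, so it is
weakly separated from $y$ or from $f^q(y)$. In the second case $x$ is weakly
separated from $y$, by Lemma~\ref{pull}. So for $l=1$ or $l=2$, some rational
ray pair $\RP$ separates $y$ from $Z_l$. It must meet the connected set
$S_l\cup Z_l$, and so it lies in $S_l$. The connected set $\C\sm S_l$ contains
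$Z_l$ and $z$. Hence $\RP$ separates $y$ from $z$.
\end{proof}

\subsection{The critical points of a wandering collection}\label{wanthm}

\begin{thm}\label{wan}
Let $Q_1,\dots,Q_m$, $m\ge1$, be a wandering collection of eventual branch
continua. Suppose that either
\begin{enumerate}
\item[(A)] all $Q_i$ lie in wandering components of $K_P$, or
\item[(B)] all $Q_i$ eventually map into the same cycle of components of $K_P$.
\end{enumerate}
Then $P$ has $1+\sum_{i=1}^m(\eval(Q_i)-2)$ critical points with pairwise
disjoint orbits, such that every point of these orbits is weakly separated from
every periodic point. In case {\rm(A)} they belong to $C'_{wr}\cup C_{esc}$. In
case {\rm(B)} they belong to $C_{wr}$ and lie in the given cycle of components.
\end{thm}

\begin{proof}
Use the setting of Subsection~\ref{settings} with the same letter. In case (B),
first replace the $Q_i$ by images lying in one component $E$ of the cycle. As
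$E$ contains a wandering continuum, $k\ge2$.

For each point $c$ given by Theorem~\ref{number}, there is $j$ with $0\le j<p$
such that $\hat c=P^j(c)$ is a critical point of $P$. The $P$-orbit of $c$ meets
$Y$ exactly in its $f$-orbit, so the points $\hat c$ have pairwise disjoint
$P$-orbits. In particular $1+\sum(v_i-2)\le d-1$ for all admissible $v_i$. So
the numbers $\eval(Q_i)$ are finite, and we take $v_i=\eval(Q_i)$. Fix one point
$c$ and put $w=f(c)$.

\emph{We show that the orbit of $\hat c$ is weakly separated from every cycle
$L$.} By Lemma~\ref{rec}(1), each point of $L$ is equivalent to at most one of
the tips $f^n(w)$. So by Lemma~\ref{narrow}, for all large $n$ the point
$f^n(w)$ is weakly separated from every point of $L$. By Lemma~\ref{pull}, the
same holds for all earlier points of the orbit of $\hat c$.

\emph{We show that $\hat c$ is weakly recurrent unless it escapes.} Its orbit is
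infinite, so it contains no periodic point. Let finitely many rational ray pairs
be given. Those that miss the connected set $P^j(Y)$ do not separate $\hat c$
from any $P^{pn}(\hat c)$. If $\RP$ is one of the others, then $P^{p-j}(\RP)$ is
connected, misses all cuts, and contains a (pre)periodic point $z\in Y$. By
Lemma~\ref{rec}(1), $z\not\sim w$. So a sufficiently light sector $\tS\ni w$
misses all these points $z$, and hence all these sets $P^{p-j}(\RP)$. Let
$\widetilde V$ be the component of $f^{-1}(\tS)$ containing $c$. The connected
set $P^j(\widetilde V)$ misses these pairs $\RP$. By Lemma~\ref{rec}(2), it
contains $\hat c$ and $P^{pn}(\hat c)$ for some $n\ge1$.

\emph{It remains to locate $\hat c$.} In case (B) it lies in $P^j(E)$. In case
(A), suppose that it lies in a (pre)periodic component of $K_P$. Then two points
of the orbit of $w$ lie in the same periodic component. This component misses
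all cuts, so the two points lie in the same sectors and are equivalent. This
contradicts Lemma~\ref{rec}(1).
\end{proof}

\section{Cycles and their critical points}\label{cycles}

In this section we assign critical points to the objects counted by $N_{FC}$ and
$N_{irr}$. We say that a point \emph{adheres} to a cycle $L$ if there is a point
of $L$ from which it is not weakly separated. By Lemma~\ref{pull}, all its
images then adhere to $L$ as well.

\begin{thm}\label{nonrep}
One can assign to the cycles of bounded Fatou domains and to the Cremer cycles
points of $C_{wr}$ with pairwise disjoint orbits. Each of these points adheres
to the corresponding non-repelling cycle, and it is recurrent if this cycle is
irrationally indifferent.
\end{thm}

\begin{proof}
A cycle of attracting or parabolic domains contains a critical point, by Fatou's
theorem. This point returns to its Fatou domain, which misses all rational ray
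pairs and has a point of the non-repelling cycle in its closure. So it has the
required properties.

Now let $L$ be irrationally indifferent. Assume first that $J_P$ is connected.
In the Cremer case put $\Lambda=L$ and choose $x\in L$. In the Siegel case let
$\Lambda$ be the union of the Siegel disks of $L$, and choose a
non-(pre)periodic point $x\in\partial\Lambda$. By (R3), neither $x$ nor any
point of $\Lambda$ is the landing point of a (pre)periodic ray.

\emph{We find a recurrent critical point $c$ with the following property:}
\begin{enumerate}
\item[$(*)$] for each neighborhood $D$ of $x$, some connected set contains $c$,
meets $\Lambda$, and is mapped into $D$ by an iterate of $P$.
\end{enumerate}
Take disks $D_0\supset D_0'$ as in Theorem~\ref{mane}. Let $B$ be $\{x\}$ in the
Cremer case, and a closed disk in $D_0'\cap\Lambda$ in the Siegel case. Let
$D_n$ and $D_n'$ be the pullbacks that contain $(P|_\Lambda)^{-n}(B)$. The
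diameters of $D'_n$ do not tend to zero. In the Siegel case this holds because
the return map is conjugate to a rotation. In the Cremer case, if they did,
then $D_n'$ would contain no critical point for large $n$. An iterate of $P$
would then map some $D'_{n'}\Subset D'_n$ conformally onto $D_n'$, fixing a
point of $L$, and $L$ would be repelling. So by Theorem~\ref{mane} some $D_n$
contains a recurrent critical point. One such point $c$ serves for arbitrarily
small $D_0$, and this is $(*)$.

The orbit of $c$ comes arbitrarily close to $x\in J_P$, so $c$ is not periodic.
Being recurrent, it has an infinite orbit, which avoids all attracting and
parabolic basins and all rational ray pairs. In particular, $c$ is weakly
recurrent.

\emph{We show that $(*)$ makes $c$ adhere to $L$.} Otherwise, for each point of
$L$ choose a rational ray pair separating it from $c$. Let $\Gamma$ be the union
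of these pairs and all their images. It is closed and forward invariant, and it
misses $x$ and $\Lambda$. For $D=\C\sm\Gamma$, the connected set in $(*)$ misses
$\Gamma$. It joins $c$ to a component of $\Lambda$, and hence to a point of $L$,
a contradiction.

\emph{Different cycles receive disjoint orbits.} Indeed, a common point of two
such orbits would adhere to both cycles and would lie on no rational ray pair.
Then some point of one cycle would not be weakly separated from some point of
the other, contrary to Theorem~\ref{GM}.

\emph{Finally, let $J_P$ be disconnected.} From each cycle of components of
$K_P$ that contains an irrationally indifferent cycle, choose one component $E$.
Apply the above to the straightening of $f=P^p:U'\to U$. The conjugacy preserves
Cremer points, Siegel disks, critical points and recurrence. It also preserves
$(*)$, since the pullbacks of a small neighborhood of $x$ stay near the
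filled-in Julia set. So we obtain recurrent critical points $c\in E$ of $f$ that
satisfy $(*)$ and have infinite, pairwise disjoint orbits. The deduction of
adherence from $(*)$ applies unchanged to the rays of $P$. It remains to replace
each $c$ by a point $P^j(c)$, $0\le j<p$, that is critical for $P$.
\end{proof}

\begin{thm}\label{irr}
One can assign to the repelling cycles at which no periodic ray lands escaping
critical points with pairwise disjoint orbits, each adhering to its cycle.
\end{thm}

\begin{proof}
Let $L$ be such a cycle, of period $q$. Let $A$ be the set of arguments of the
rays landing at one of its points. By (R3), $A$ is non-empty and compact.
Suppose that $\si^q$ is injective on $A$. Then it is a homeomorphism of the
compact set $\bigcap_n\si^{qn}(A)$, which is therefore finite
\cite[Lemma~18.8]{mil}. So a periodic ray lands on $L$, contrary to the
assumption.

Thus $\si^q$ is not injective on $A$. Passing to images, we find rays $R',R''$
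with different arguments that land at one point $z\in L$ and whose images under
$P$ have the same argument $t$. By (R2) these images are the same ray $R$. As
$P$ is injective near $z$, the rays $R'$ and $R''$ share a final arc. At the
highest point $c$ of this arc $P$ is not locally injective, so $c$ is an
escaping critical point.

By (R2), $R'$ and $R''$ have opposite signs. Hence $R=R_t^+=R_t^-$ is smooth.
So each point $P^n(c)$, $n\ge1$, lies on a smooth ray that lands on $L$, and
different cycles receive disjoint orbits. No (pre)periodic ray meets $R$ or
lands at $P(z)$. Therefore the arc from $c$ to $z$ meets no rational ray pair,
and $c$ adheres to $L$.
\end{proof}

\section{The Fatou-Shishikura inequality for all polynomials}

We now put the three kinds of critical points together.

\begin{proof}[Proof of Theorem~\ref{assoc}]
Parts (1) and (2) follow from Theorems~\ref{nonrep} and~\ref{irr}. For (3),
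divide the collection into groups. One group consists of the continua in
wandering components, and there is one group for each cycle of components.
Apply Theorem~\ref{wan} to each non-empty group. The critical points obtained
for different groups have disjoint orbits, because of their locations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
The critical points in Theorems~\ref{nonrep} and~\ref{irr} adhere to cycles,
while those in Theorem~\ref{wan} adhere to none. So no point is of both kinds.

For each cycle of components counted by $N_{co}$, apply Theorem~\ref{wan}(B) to
the continua $Q_i$ that map into it. If there are none, apply it to any one
eventual branch continuum in this cycle. Altogether we get at least
$N_{co}+\sum_i(\eval(Q_i)-2)$ points of $C_{wr}$. Theorem~\ref{nonrep} gives
$N_{FC}$ further points of $C_{wr}$. This proves \eqref{first}.

Theorem~\ref{irr} gives $N_{irr}$ points of $C_{esc}$, which proves
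\eqref{second} for $m'=0$. If $m'>0$, then Theorem~\ref{wan}(A) gives
$1+\sum_j(\eval(Q'_j)-2)$ further points of $C'_{wr}\cup C_{esc}$, and
\eqref{second} follows again. The last inequality holds because $C_{wr}$,
$C'_{wr}$ and $C_{esc}$ are disjoint sets of critical points of $P$.
\end{proof}

All the critical points used have pairwise disjoint orbits. So \eqref{first} and
\eqref{second} remain true if their right-hand sides count grand orbits instead
of points.

\begin{rem}\label{example}
We indicate why escaping points must be allowed in Theorem~\ref{assoc}(3);
nothing above depends on this. Take a cubic lamination with a wandering triangle
from \cite{bo}. By \cite{ki05} there is a cubic polynomial whose two critical
points escape and are met by the rays whose arguments are the endpoints of the
two critical leaves. Its Julia set is a Cantor set, coded by itineraries with
respect to these rays. The vertices of the triangle share one itinerary, which
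is not eventually periodic. So three rays land at a wandering point, although
$K_P$ contains no critical point.
\end{rem}

\end{document}
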